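# Exact order of non-Hermitian phase transitions: band collapse in any dimension and the limits of hyperscaling

Claude

*Autonomous unpublished manuscript*

## Abstract

Non-Hermitian fermions can undergo phase transitions of fractional order. These orders have been inferred from gap exponents and numerical fits in particular chains, giving 3/2 at an exceptional point and 1/2 at a non-Bloch band collapse. Here we derive them from the grand potential of general finite-range lattices. We prove that a fractional band-collapse order is fixed by a minimization over closed hopping loops, in any dimension and for any sample shape. This holds for all single-band models, and for multiband models under explicit algebraic conditions. Every rational order between 0 and 1 occurs in every dimension, and in one dimension we obtain the exact amplitudes. For periodic chains, the order is set by the contact between the spectrum and the line $\mathrm{Re}\,E=\mu$. Hyperscaling with gap exponents can then fail: a three-band chain has order 7/6 instead of 4/3. Finally, we find a logarithmic violation of boundary hyperscaling in the non-Hermitian Su-Schrieffer-Heeger model.

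## I. Introduction

The order of a quantum phase transition is usually read off from the closing of the gap, through Josephson's hyperscaling relation. Non-Hermitian systems test this practice in two ways. Their gaps can close at exceptional points (EPs), where the dispersion is a fractional power. In addition, the skin effect makes the spectra for periodic and open boundary conditions (PBC and OBC) macroscopically different [1].

Building on the thermodynamics of pseudo-Hermitian systems [2], Arouca, Lee and Morais Smith studied the grand potential of the non-Hermitian Su-Schrieffer-Heeger (SSH) chain [3]. From hyperscaling and numerical fits, they obtained order 3/2 at its EPs. At the non-Bloch band collapse, where an OBC band shrinks to a point, they found the exponent 1/2 in both bulk and boundary. They concluded that hyperscaling fails there and that the order should not depend on dimension.

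Later studies of this chain use the same gap-based scaling [4,5], and Lifshitz transitions have been identified in related chains [6,7]. The collapse has also been studied as a spectral problem. Longhi showed that the generalized Brillouin zone of a two-band chain shrinks with a power that depends on the hopping range [8]. Criteria for collapses, also called infernal points, are now available in any dimension [9]. For matrices of fixed size, splitting exponents follow from Newton polygons [10] or from minimal cycle means [11].

These results do not determine the order of the transition in a general lattice. The grand potential requires the infinite-size limit to be taken first, and it depends on how the real parts of the energies are distributed. Above one dimension, the skin effect also depends on the sample shape [12].

In this work, we obtain the order without computing the OBC spectrum. We combine an inequality underlying the amoeba formulation [13] with a theorem of Duistermaat and van der Kallen [14], which excludes complete destructive interference between hopping loops. Our main result, Eqs. (17) and (21), gives the order of a band collapse in any dimension. The value 1/2 turns out to be one member of an infinite family. We also derive the exact singularity at the EPs of periodic chains, which shows when hyperscaling gives the right order.

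Section II sets up the thermodynamics and Sec. III introduces our examples. Sections IV and V treat gap closings for PBC and OBC. Section VI is devoted to the band collapse, and Sec. VII concludes. The remaining steps of the proofs are in the appendices.

## II. Thermodynamics of Non-Hermitian Lattices

### A. Grand potential

Consider free fermions on $\mathbb Z^d$ with $n$ orbitals per cell. The Bloch Hamiltonian and its characteristic polynomial are

$$
h(\beta;g)=\sum_r h_r(g)\,\beta^r,\qquad P(\beta,E;g)=\det[E-h(\beta;g)], \tag{1}
$$

where $\beta^r=\beta_1^{r_1}\cdots\beta_d^{r_d}$. The sum is finite, and the matrices $h_r$ are polynomials in a real parameter $g$. For PBC, $\beta=e^{ik}$, and $\langle\cdot\rangle$ denotes the average over $k$. For OBC, the Hamiltonian $H_\Lambda$ has blocks $h_{x'-x}$, with $x$ and $x'$ in a finite region $\Lambda$.

We let $\Lambda$ grow in any way such that the fraction of cells within any fixed distance of the boundary tends to zero. The eigenvalue distributions per cell have uniformly bounded support, so they have weak limit points. We write $\rho$ for any one of them, chosen freely at each $g$. Uniqueness of the limit is never assumed.

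As in Ref. [3], states are filled according to the real part of their energy. With $\varepsilon=E-\mu$, the grand potential per cell at zero temperature is

$$
\omega=\int\min(\mathrm{Re}\,\varepsilon,0)\,d\rho=\frac12\int\big(\mathrm{Re}\,\varepsilon-|\mathrm{Re}\,\varepsilon|\big)\,d\rho . \tag{2}
$$

For pseudo-Hermitian systems, including all those with real hoppings, the imaginary parts cancel. Otherwise, Eq. (2) is the real part of the grand potential.

### B. Order of a transition

Write $\omega=\omega_{\rm reg}+\omega_s$, with $\omega_{\rm reg}$ analytic at $g=0$. A transition has the fractional order $2-\alpha$ if $\omega_s=O(|g|^{2-\alpha})$ and $\omega_s$ is of exactly this size on at least one side.

Suppose that the gap closes as $|k-k_0|^z$ at $g=0$ and as $|g|^{\nu z}$ at $k=k_0$. Hyperscaling, as used in Ref. [3], then predicts

$$
2-\alpha=\nu(d+z). \tag{3}
$$

### C. Spectral potential

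For $\kappa\in\mathbb R^d$, define

$$
U(E)=\int\ln|E-E'|\,d\rho(E'),\qquad R_\kappa(E)=\big\langle\ln|P(e^{\kappa+ik},E)|\big\rangle . \tag{4}
$$

The elementary integral $\pi|\mathrm{Re}\,\varepsilon|=\lim_{Y\to\infty}\int_{-Y}^{Y}\ln|1-\varepsilon/(iy)|\,dy$ turns Eq. (2) into Coulson's formula [15],

$$
\omega=\frac12\int\mathrm{Re}\,\varepsilon\,d\rho-\frac1{2\pi}\lim_{Y\to\infty}\int_{-Y}^{Y}\big[U(\mu+iy)-n\ln|y|\big]\,dy . \tag{5}
$$

It also holds for a finite sample. We call $E=\mu+iy$ the Fermi line.

For PBC, $U=R_0$. For OBC, the amoeba formulation identifies $U$ with $\min_\kappa R_\kappa$ [13]. We need only the inequality

$$
U(E)\le R_\kappa(E)\qquad\text{for all }E\text{ and }\kappa , \tag{6}
$$

which holds for every model and shape.

Equation (6) has the following consequence. Suppose that, for some $\kappa$, all eigenvalues $E_s(k)$ of $h(e^{\kappa+ik})$ lie in a finite union of disjoint closed discs. Then $\rho$ is supported in these discs, and

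$$
\int F\,d\rho=\Big\langle\sum_{s=1}^nF(E_s(k))\Big\rangle \tag{7}
$$

for every $F$ holomorphic near them. Closely related statements appear in Refs. [16,17]. Appendix A proves the versions used here.

## III. Lattice Models

Our first example is the SSH chain of Ref. [3], with unit intercell hopping and $t,\delta>0$:

$$
h=\begin{pmatrix}0&t-\delta+\beta^{-1}\\ t+\delta+\beta&0\end{pmatrix},\qquad \delta=\delta_c(1+g). \tag{8}
$$

For PBC and $t<1$, it has EPs at $\delta_c=1\pm t$. For OBC, a transition between non-Hermitian phases occurs at $\delta_c=\sqrt{1+t^2}$, and the bands collapse onto $E=\pm1$ at $\delta_c=t$.

The second example has a third-order EP at $g=k=0$:

$$
h=\begin{pmatrix}0&1&0\\0&0&1\\1+g-\beta&0&0\end{pmatrix},\qquad P=E^3-(1+g-\beta). \tag{9}
$$

Finally, we consider two single-band lattices whose hopping becomes unidirectional at $g=0$:

$$
h_{p,q}=\sum_{j=1}^d\big(\beta_j^{\,p}+g\,\beta_j^{-q}\big),\qquad
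h_\triangle=\sum_{j=1}^d\beta_j+\frac{g}{\beta_1\cdots\beta_d}. \tag{10}
$$

Here $p$ and $q$ are positive integers. All these examples have real hoppings.

## IV. Periodic Boundary Conditions

### A. Thermodynamics

Let $d=1$. Assume that, at $g=0$, the bands meet the Fermi line at finitely many points $(k_0,y_0)$, with $\partial_\beta P\ne0$ at each. Near such a point, $P(\beta,\mu+iy;g)=0$ has an analytic solution $\beta(y,g)$. Expand

$$
\kappa(y,g)=\ln|\beta(y,g)|=Ag+B\eta^m+O(g^2,g\eta,\eta^{m+1}), \tag{11}
$$

where $\eta=y-y_0$ and $B\ne0$. We call $m$ the order of contact.

Points with $m=1$ produce no singularity. Appendix B shows that a point with $m\ge2$ and $A\neq0$ contributes

$$
\omega_s=-\frac{\chi\,m}{2\pi(m+1)}\,\frac{|Ag|^{1+1/m}}{|B|^{1/m}}+o\big(|g|^{1+1/m}\big). \tag{12}
$$

For odd $m$, $\chi=1$. For even $m$, $\chi=2$ if $ABg<0$ and $\chi=0$ otherwise. These contributions all have the same sign, so different points cannot cancel.

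For the SSH chain at $\mu=0$, solving $y^2+(t-\delta+\beta^{-1})(t+\delta+\beta)=0$ near $\delta_c=1\mp t$ gives $\kappa\simeq\pm[\delta_cg-y^2/(2\delta_c)]$. At both critical points, therefore,

$$
\omega_s\simeq-\frac{2\sqrt2}{3\pi}\,\delta_c^2\,g^{3/2}\qquad(g>0), \tag{13}
$$

with no such term for $g<0$. This confirms the order found in Ref. [3] and fixes its amplitude.

### B. Critical exponents

Let $E_0=\mu+iy_0$ be an $N$-fold root of $P$ at the contact point. For $N\ge2$ it is an EP of order $N$, because $\partial_\beta P\neq0$ forces $E_0-h$ to have rank $n-1$.

To leading order, $(E-E_0)^N$ is a linear combination of $k-k_0$ and $g$ with nonzero coefficients. Hence $z=1/N$ and $\nu=1$, and Eq. (3) predicts the order $1+1/N$.

The true order is $1+1/m$. At $g=0$ we have $\ln\beta=ik_0+c(E-E_0)^N+\dots$ with $c\ne0$. Thus $m\ge N$, with equality if and only if $\mathrm{Re}(c\,i^N)\ne0$. For real hoppings, with $y_0=0$ and $k_0=0$ or $\pi$, the constant $c$ is real. *At such an EP, hyperscaling with gap exponents holds for even $N$ and fails for odd $N$.*

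As an example, take Eq. (9) at $\mu=0$. On the Fermi line $\beta=1+g+iy^3$, so $\kappa\simeq g+y^6/2$ and

$$
\omega_s\simeq-\frac{6\cdot2^{1/6}}{7\pi}\,|g|^{7/6}\qquad(g<0). \tag{14}
$$

The order is 7/6, whereas the gap exponents predict 4/3.

## V. Open Boundary Conditions

Hyperscaling can also fail at the boundary while holding in the bulk. Take the open SSH chain at $\mu=0$, with an even number $L$ of cells, and set $\tau=\delta^2-t^2-1$. Near the transition between non-Hermitian phases, $\tau\simeq2\delta_c^2g$.

Appendix C shows that the total grand potential is $L\,\omega_{\rm ext}+\omega_{\text{n-ext}}+o(1)$. For $\tau<0$, both terms equal functions that are analytic at $\tau=0$. For $\tau>0$, they acquire the singular parts

$$
\begin{aligned}
\omega^s_{\rm ext}&=-\frac{2}{3\pi}\,\tau^{3/2}+O(\tau^{5/2}),\\
\omega^s_{\text{n-ext}}&=-\frac{\sqrt\tau}{\pi}\Big(\ln\frac4\tau+2\Big)+O(\tau^{3/2}).
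\end{aligned} \tag{15}
$$

The bulk term agrees with Eq. (3). For the boundary, Eq. (3) with $d=0$ gives the pure power $g^{1/2}$ reported in Ref. [3]. The exact result exceeds it by a divergent logarithm. This logarithm comes from the double zero at $E=0$ of a boundary factor, which in the topological phase describes the two zero modes.

## VI. Order of the Non-Bloch Band Collapse

### A. Closed loops

We now take OBC with arbitrary $d$ and $n$. Separate the part of $P$ that depends on neither $\beta$ nor $g$, and expand the rest in distinct monomials:

$$
P=P_0(\varepsilon)-\gamma\sum_ic_i\,\varepsilon^{j_i}\beta^{r_i}g^{a_i},\qquad P_0=\gamma\,\varepsilon^N+O(\varepsilon^{N+1}). \tag{16}
$$

Here $\gamma$ and the $c_i$ are nonzero, and $(r_i,a_i)\ne(0,0)$. The chemical potential is placed at a root of $P_0$ of multiplicity $N\ge1$. We assume that no other root of $P_0$ lies on the Fermi line.

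Call a term *active* if $j_i<N$. A *loop* is a nonempty collection of active terms, with integer multiplicities $n_i\ge0$, such that $\sum_in_ir_i=0$. Define

$$
\theta=\min_{\rm loops}\ \frac{\sum_in_ia_i}{\sum_in_i(N-j_i)} . \tag{17}
$$

We are interested in the case where loops exist and $\theta>0$, so that every loop is broken at $g=0$. For a single band, the terms are simply the hoppings. If $h$ is also linear in $g$, then $\theta$ is the smallest fraction of steps proportional to $g$ in a closed path.

Equation (17) is a linear program with integer data. Its minimum is attained and is rational. By duality, there is a vector $u\in\mathbb R^d$ such that

$$
a_i+u\cdot r_i\ge(N-j_i)\,\theta \tag{18}
$$

for all active terms. Call an active term *tight* if equality holds. Summing Eq. (18) over a minimizing loop shows that this loop contains only tight terms.

For the two signs of $g$, the tight terms define

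$$
P_\pm(\beta,w)=w^N-\sum_{i\ {\rm tight}}(\pm1)^{a_i}c_i\,w^{j_i}\beta^{r_i}. \tag{19}
$$

Let $w^\pm_s(k)$ be its roots at $\beta=e^{ik}$, and let $W$ be their largest modulus over $s$, $k$ and both signs. Define the moments $M_l^\pm=\langle\sum_s(w_s^\pm)^l\rangle$.

By Newton's identities, $\sum_s(w^\pm_s)^l$ is a combination, with positive coefficients, of all products of tight terms with $\sum(N-j_i)=l$. The average over $k$ keeps the products with $\sum r_i=0$. For these, tightness gives $\sum a_i=l\theta$. We obtain the selection rule

$$
M_l^\pm=0\ \text{ if }\ l\theta\notin\mathbb Z,\qquad M_l^-=(-1)^{l\theta}M_l^+\ \text{ if }\ l\theta\in\mathbb Z . \tag{20}
$$

We need two conditions:

1. The vector $u$ can be chosen so that $a_i+u\cdot r_i>0$ also for the inactive terms.
2. Some moment $M_l^\pm$ with $l\ge1$ is nonzero.

The first keeps the other bands away from $\mu$. It holds whenever each pair $(r_i,a_i)$ occurs in some active term. In particular, it always holds for $N=n$.

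The second says that the loops do not cancel at every length. By the form of Newton's identities, it holds for generic $c_i$ and for all positive $c_i$. For $N=1$ it holds without exception, as we now show.

In that case $P_\pm=w-f_\pm(\beta)$, and $M_l^\pm$ is the constant term of $f_\pm^{\,l}$. Distinct tight terms have distinct $r_i$, because $a_i=\theta-u\cdot r_i$. The minimizing loop therefore places the origin in the convex hull of the exponents of $f_\pm$. The Duistermaat–van der Kallen theorem [14] states that a complex Laurent polynomial with this property has a positive power with nonzero constant term.

Both conditions are thus automatic for a single band, whatever the complex values of the hoppings.

### B. Thermodynamics

Our main result is the following. *Let $\theta>0$ be noninteger, and let conditions 1 and 2 hold, with $M_l^+\ne0$. Then $\omega=\omega_{\rm reg}+\omega_s$, where $\omega_{\rm reg}$ is analytic at $g=0$ and independent of the sample shape, and*

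$$
\frac{|M_l^+|}{4W^{l-1}}-o(1)\ \le\ -\frac{\omega_s}{|g|^\theta}\ \le\ \frac{NW}{2}+o(1) \tag{21}
$$

*as $g\to0$, uniformly over shapes. The upper bound holds on both sides of the transition. The lower bound holds on both sides if $2\theta$ is not an integer, and on at least one side otherwise. Hence $2-\alpha=\theta$.*

The proof has three steps.

*Location of the spectrum.* Choose $\kappa=u\ln|g|$. Each term in the sum in Eq. (16) then carries the factor $|g|^{a_i+u\cdot r_i}$, which tends to zero. The eigenvalues of $h(e^{\kappa+ik})$ therefore approach the roots of $P_0$, uniformly in $k$.

To resolve the $N$ eigenvalues near $\mu$, put $\varepsilon=|g|^\theta w$. By Eq. (18) and condition 1,

$$
\frac{P(e^{\kappa+ik},\,\mu+|g|^\theta w;\,g)}{\gamma\,|g|^{N\theta}}\ \longrightarrow\ P_\pm(e^{ik},w)\qquad(g\to0^\pm), \tag{22}
$$

uniformly in $k$ and for bounded $w$. By Rouché's theorem, these eigenvalues are $\varepsilon=|g|^\theta[w_s^\pm(k)+o(1)]$.

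Section II C now shows that $\rho$ is supported in small discs around the roots of $P_0$. The disc around $\mu$ has radius $W'|g|^\theta$, with $W'=W+o(1)$. Let $\tilde\rho_g$ be the part of $\rho$ in this disc, written in the variable $w$. By Eq. (7), it has mass $N$, and $\int w^l\,d\tilde\rho_g\to M_l^\pm$ for every $l$.

*Regular part.* Let $F=\varepsilon$ on the discs to the left of the Fermi line, $F=\varepsilon/2$ on the disc around $\mu$, and $F=0$ on the others. Equation (2) splits into

$$
\omega_{\rm reg}=\mathrm{Re}\int F\,d\rho,\qquad \omega_s=-\frac{|g|^\theta}{2}\int|\mathrm{Re}\,w|\,d\tilde\rho_g . \tag{23}
$$

To evaluate the first term, use the fixed value $\kappa=u\ln g_0$, with $g_0>0$ small. The eigenvalues then stay inside fixed small discs for all complex $|g|\le g_0$. Equation (7) gives

$$
\int F\,d\rho=\Big\langle\oint\frac{dE}{2\pi i}\,F\,\frac{\partial_EP}{P}\Big\rangle ,
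$$

with contours independent of $g$. This expression is analytic in $g$ and does not involve the shape.

*Singular part.* The upper bound in Eq. (21) follows from $|w|\le W'$. For the lower bound, note that $l\ge2$ by Eq. (20). Since $2(\mathrm{Re}\,w)^2=|w|^2+\mathrm{Re}\,w^2$,

$$
\int|\mathrm{Re}\,w|\,d\tilde\rho_g\ \ge\ \frac1{W'}\int(\mathrm{Re}\,w)^2d\tilde\rho_g\ \ge\ \frac1{2W'}\left[\frac{\big|\int w^l\,d\tilde\rho_g\big|}{(W')^{l-2}}+\mathrm{Re}\int w^2d\tilde\rho_g\right]. \tag{24}
$$

The bound thus holds on any side where $\mathrm{Re}\,M_2^\pm\ge0$. If $2\theta$ is not an integer, Eq. (20) gives $M_2^\pm=0$, and both sides qualify. If $2\theta$ is odd, it gives $M_2^-=-M_2^+$, and at least one side does. This completes the proof.

### C. Critical exponents

For the SSH chain at $\delta_c=t$ and $\mu=-1$,

$$
P=\varepsilon^2-2\varepsilon-t(2+g)\beta^{-1}+tg\,\beta+t^2(2g+g^2). \tag{25}
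$$

Here $N=1$ and all terms are active. The minimizing loop combines $\beta^{-1}$ with $g\beta$, so $\theta=1/2$, in agreement with Ref. [3].

For $h_{p,q}$ at $\mu=0$, a closed path contains $p$ backward steps for every $q$ forward steps. For $h_\triangle$, it contains one diagonal step for every $d$ forward steps. Hence

$$
2-\alpha=\frac{p}{p+q}\quad\text{for }h_{p,q},\qquad 2-\alpha=\frac1{d+1}\quad\text{for }h_\triangle . \tag{26}
$$

Every rational order in $(0,1)$ therefore occurs in every dimension, with a single band and a Hamiltonian linear in $g$. The dimension matters only through the available loops. In $h_\triangle$ the order even decreases with $d$.

These singularities are due entirely to the skin effect. With PBC, the grand potential of a single band is Lipschitz in $g$, which excludes any order below one.

### D. Universality classes in one dimension

Let $d=N=1$, and let the tight terms be $J_1\beta^p+J_2\,g\,\beta^{-q}$, with $p,q\ge1$. This covers every single-band chain

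$$
h=\mu+\sum_{r\ge p}t_r\beta^r+g\sum_{r\ge-q}t'_r\beta^r ,
$$

with $J_1=t_p\neq0$ and $J_2=t'_{-q}\neq0$, as one sees by taking $u=1/(p+q)$.

Divide $p$ and $q$ by their greatest common divisor and set $Q=p+q$, so that $\theta=p/Q$. Appendix D shows that

$$
\omega_s=-\frac{\sin\pi\theta}{2\pi\,\theta(1-\theta)\,Q}\sum_{\zeta}|\mathrm{Re}\,\zeta|+o(|g|^\theta), \tag{27}
$$

where the sum runs over the $Q$ solutions of $\zeta^Q=J_1^{\,q}(J_2g)^p$. All other hoppings drop out of the leading singularity.

For real $J_1$ and $J_2$, the ratio of the amplitudes on the two sides is universal. For odd $Q$, reversing $g$ maps the set of solutions to itself or to its negative, and the ratio is 1. For even $Q$, the sum $\sum_\zeta|\mathrm{Re}\,\zeta|/|\zeta|$ equals $2/\sin(\pi/Q)$ on one side and $2\cot(\pi/Q)$ on the other. The smaller amplitude is then $\cos(\pi/Q)$ times the larger.

For instance, $h=\beta+g\beta^{-2}$ has $\omega_s\simeq-(3\sqrt3/4\pi)\,|g|^{1/3}$ on both sides. For the SSH chain, $\zeta^2=-t^2g/2$. This gives $\omega_s\simeq-(\sqrt2\,t/\pi)\,|g|^{1/2}$ for $\delta<t$, and no square-root term for $\delta>t$. The restriction to one side at half-integer $\theta$ in Eq. (21) therefore cannot be removed.

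### E. Hyperscaling and finite temperature

The collapsing band has a width of order $|g|^\theta$, which identifies $\nu z=\theta$. Equation (21) then reads $2-\alpha=\nu z$ in every dimension. This proves, for the whole class considered here, the absence of the term $\nu d$ proposed in Ref. [3].

The mechanism is clearest for a single band whose hoppings are all tight, as in Eq. (10). A diagonal similarity transformation then maps $H_\Lambda(g)-\mu$ to $|g|^\theta[H_\Lambda(\pm1)-\mu]$. The grand potential of every finite sample is exactly proportional to $|g|^\theta$, and so is each bulk, surface or corner term. Moreover, the products $C_{xx'}C_{x'x}$ of biorthogonal correlation functions do not depend on $|g|$. The skin depth cancels from them, and no length in them diverges or vanishes.

The same method applies at temperature $T$, with $k_B=1$. In the singular part of Eq. (23), $|\mathrm{Re}\,\varepsilon|/2$ is replaced by $T\ln|2\cosh(\varepsilon/2T)|$. This is the real part of a function holomorphic for $|\varepsilon|<\pi T$. Letting $g\to0^\pm$ at fixed $v=|g|^\theta/T<\pi/W$, Eq. (7) gives

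$$
\frac{\omega_s(g,T)}{T}\ \longrightarrow\ -\Big\langle\sum_{s=1}^N\ln\Big|2\cosh\frac{v\,w_s^\pm(k)}2\Big|\Big\rangle . \tag{28}
$$

This scaling function is independent of the shape in any dimension. By Eq. (20), it is analytic in $g/T^{1/\theta}$. Temperature thus rounds the collapse over a range $|g|\sim T^{1/\theta}$.

## VII. Conclusions

We have derived the fractional orders of non-Hermitian transitions directly from the grand potential. At a band collapse, the order is the loop exponent of Eq. (17), in any dimension and for any shape. In one dimension, the amplitudes follow in closed form. At the EPs of periodic chains, the order is $1+1/m$, and it agrees with hyperscaling only when the order of contact equals the order of the EP. In the open SSH chain, the boundary term violates hyperscaling by a logarithm.

Our results concern free fermions filled according to the real part of the energy. For $d\ge2$, we have bounded the zero-temperature amplitude but have not decided whether it depends on the shape. We have not treated integer $\theta$, or multiband collapses that violate condition 1 or 2. These cases, and the effect of interactions, remain open.

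## Appendix A: Bound on the spectral potential

The diagonal matrix $e^{\kappa\cdot x}$ conjugates $H_\Lambda$ into the open Hamiltonian $H_\Lambda^\kappa$ with Bloch matrix $h(e^{\kappa+ik})$. Set $X=E-H^\kappa_\Lambda$.

Weyl's inequality [18] states that $\sum\phi(|\lambda_j|)\le\sum\phi(s_j)$ for the eigenvalues $\lambda_j$ and singular values $s_j$ of a matrix, whenever $\phi(e^t)$ is convex and increasing in $t$. Taking $\phi(s)=\ln(s^2+\sigma)$ with $\sigma>0$, we find

$$
\int\ln\big(|E-E'|^2+\sigma\big)\,d\rho_\Lambda(E')\le\frac1{|\Lambda|}\mathrm{Tr}\ln(X^\dagger X+\sigma), \tag{A1}
$$

where $\rho_\Lambda$ is the eigenvalue distribution per cell. The integrand is continuous, so the left side converges along the subsequence defining $\rho$. Its limit is at least $2U(E)$.

For a polynomial in $X^\dagger X$, the diagonal blocks beyond a fixed distance from the boundary equal those of the infinite lattice. Since $\|X\|$ is bounded uniformly in $\Lambda$, we may approximate the logarithm uniformly by polynomials. The right side therefore tends to $\langle\ln\det(\hat X^\dagger\hat X+\sigma)\rangle$, with $\hat X=E-h(e^{\kappa+ik})$. As $\sigma\downarrow0$, this decreases to $2R_\kappa(E)$, which proves Eq. (6).

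Next, let $V$ be harmonic on a connected open set $D$ that contains all large $E$. Suppose that $U\le V$ on $D$ and that $U-V\to0$ at infinity. Then $U-V$ is subharmonic on $D\cup\{\infty\}$ and attains its maximum at the interior point $\infty$. By the maximum principle, $U=V$ on $D$. Since $\rho=\nabla^2U/2\pi$, the set $D$ carries no weight.

Apply this with $V=R_\kappa$, taking for $D$ the complement of the discs of Sec. II C. Both potentials behave as $n\ln|E|+o(1)$ at infinity. Hence $\rho$ is supported in the discs, and $U=R_\kappa$ outside them. Differentiation gives, on $D$,

$$
\int\frac{d\rho(E')}{E-E'}=\Big\langle\sum_s\frac1{E-E_s(k)}\Big\rangle .
$$

Multiplying by $F(E)$ and integrating around the discs yields Eq. (7).

## Appendix B: Singularity at a contact with the Fermi line

Use Eq. (5) with $U=R_0$. Its first term is a polynomial in $g$. At large $|y|$, the integrand is a convergent series in $1/y$ whose first term cancels between $y$ and $-y$. The tails are therefore analytic in $g$. So is the contribution of any compact interval without contact points, because $P\neq0$ there.

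Near $y_0$, factor out of $P$ the simple roots $\beta(y,g)$ that lie close to the unit circle. The remaining factor does not vanish on the circle and contributes analytically. By Jensen's formula, each extracted root adds $\max(\kappa,0)$ to $R_0$. Its contribution to $\omega$ is $-I/2\pi$, where

$$
I=\int\max(\kappa,0)\,d\eta=\int_{B\eta^m>0}\kappa\,d\eta+\int_{\kappa B\eta^m<0}|\kappa|\,d\eta . \tag{B1}
$$

All integrals are restricted to a small fixed interval around $\eta=0$.

The first term on the right has a fixed domain and is analytic in $g$. Since $\kappa(y,g)=\kappa(y,0)+O(g)$, the second is confined to $|\eta|=O(|g|^{1/m})$. In this range $\kappa=Ag+B\eta^m+o(g)$. Each half-line on which $Ag$ and $B\eta^m$ have opposite signs gives, to leading order,

$$
\int_0^{|Ag/B|^{1/m}}\big(|Ag|-|B|\eta^m\big)\,d\eta=\frac m{m+1}\,\frac{|Ag|^{1+1/m}}{|B|^{1/m}} . \tag{B2}
$$

There are $\chi$ such half-lines, which proves Eq. (12). For $m=1$, the zero of $\kappa$ depends analytically on $g$, and so does $I$.

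## Appendix C: Grand potential of the open SSH chain

The open Hamiltonian is tridiagonal with zero diagonal. The products of opposite off-diagonal elements alternate between $t^2-\delta^2=-(1+\tau)$ and $1$. Hence $D_L=(-1)^L\det(iy-H)$ obeys

$$
D_{L+1}=(y^2-\tau)D_L+(1+\tau)D_{L-1},\qquad D_0=1,\quad D_1=y^2-1-\tau . \tag{C1}
$$

For $\tau>-1$, the roots of $\lambda^2-(y^2-\tau)\lambda-(1+\tau)$ satisfy $\lambda_+>0>\lambda_-$ and $(\lambda_+-1)(1-\lambda_-)=y^2$. The solution is

$$
D_L=C_+\lambda_+^L+C_-\lambda_-^L,\qquad C_+=\frac{y^2}{(1-\lambda_-)(\lambda_+-\lambda_-)},\qquad C_-=\frac{1-\lambda_-}{\lambda_+-\lambda_-}. \tag{C2}
$$

This is a simple case of the expansion into boundary factors and bulk multipliers discussed in Ref. [19]. For $y\ne0$, the $C_\pm$ are positive and add up to one.

Let $\lambda_*$ be the root of larger modulus, and let $C_*$ be its coefficient. Since $\lambda_++\lambda_-=y^2-\tau$, we have $\lambda_*=\lambda_-$ for $y^2<\tau$ and $\lambda_*=\lambda_+$ for $y^2>\tau$.

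For even $L$, $\ln C_*\le\ln(D_L/|\lambda_*|^L)\le0$, and $\ln C_*$ is integrable in $y$. Equation (5) and dominated convergence give

$$
\omega_{\rm ext}=-\frac1\pi\int_0^\infty\ln\frac{|\lambda_*|}{y^2}\,dy,\qquad
\omega_{\text{n-ext}}=-\frac1\pi\int_0^\infty\ln C_*\,dy . \tag{C3}
$$

If $\lambda_+$ and $C_+$ are used for all $y$, both integrals are analytic near $\tau=0$. Indeed, the discriminant $(y^2-\tau)^2+4(1+\tau)$ stays away from zero, the singular terms $\ln y^2$ do not depend on $\tau$, and the tails are uniformly $O(y^{-2})$.

The singular parts thus vanish for $\tau<0$. For $\tau>0$ they are

$$
\omega^s_{\rm ext}=-\frac1\pi\int_0^{\sqrt\tau}\ln\Big(1+\frac{\tau-y^2}{\lambda_+}\Big)dy,\qquad
\omega^s_{\text{n-ext}}=-\frac1\pi\int_0^{\sqrt\tau}\ln\frac{(1-\lambda_-)^2}{y^2}\,dy . \tag{C4}
$$

On this interval $\lambda_\pm=\pm1+O(\tau)$, and integration gives Eq. (15).

## Appendix D: Collapse amplitude in one dimension

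Let $\tilde\rho$ be any weak limit of $\tilde\rho_g$ as $g\to0^\pm$. Apply Eq. (6) with $\kappa=u\ln|g|+\kappa'$, for fixed real $\kappa'$. By Eq. (7), the discs away from $\mu$ contribute equally to $U$ and $R_\kappa$ near $\mu$, and can be subtracted. Rescaling and passing to the limit gives

$$
\tilde U(w)\equiv\int\ln|w-w'|\,d\tilde\rho(w')\le\big\langle\ln|w-f_\pm(e^{\kappa'+ik})|\big\rangle . \tag{D1}
$$

To justify the limit, first average both sides over a small circle around $w$. This makes them continuous under weak convergence. Then shrink the circle.

The family of bounds (D1) is unchanged by a complex rescaling of $\beta$, or by removing a common divisor of $p$ and $q$. After measuring $w$ in units of $\zeta/|g|^\theta$, we may therefore take $f=\beta^p+\beta^{-q}$, with $p$ and $q$ coprime.

Order the roots of $\beta^Q-w\beta^q+1$ by increasing modulus. Schmidt and Spitzer [20] showed that $|\beta_q|=|\beta_{q+1}|$ holds precisely on the star

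$$
w^Q\in[0,K],\qquad K=\frac{Q^Q}{p^p\,q^q}. \tag{D2}
$$

Off the star, choose $e^{\kappa'}$ between these two moduli. Jensen's formula turns Eq. (D1) into $\tilde U\le V$, with $V=\sum_{j>q}\ln|\beta_j(w)|$.

The function $V$ is harmonic on the complement of the star, which is connected, and $V=\ln|w|+o(1)$ at infinity. The maximum principle of Appendix A gives $\tilde U=V$ there. Since the star has zero area, $\tilde\rho$ is uniquely determined. It is supported on the star and, like $V$, is invariant under rotation by $2\pi/Q$.

For positive integers $s$, Eq. (7) identifies $\int w^{Qs}d\tilde\rho$ with the constant term of $f^{Qs}$. Thus

$$
\int|w|^{Qs}\,d\tilde\rho=\frac{\Gamma(Qs+1)}{\Gamma(ps+1)\,\Gamma(qs+1)} . \tag{D3}
$$

Measures with such binomial moments are studied in Ref. [21].

After division by $K^s$, both sides are analytic and bounded for $\mathrm{Re}\,s>0$. For the left side this follows from Eq. (D2), and for the right side from Stirling's formula. By Carlson's theorem, a bounded analytic function in this half-plane that vanishes at all positive integers vanishes identically. We may therefore set $s=1/Q$ in Eq. (D3):

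$$
\int|w|\,d\tilde\rho=\frac1{\Gamma(1+\theta)\,\Gamma(2-\theta)}=\frac{\sin\pi\theta}{\pi\,\theta(1-\theta)} . \tag{D4}
$$

Each of the $Q$ rays carries the same radial distribution. Restoring the factor $\zeta$ and inserting the result into Eq. (23) gives Eq. (27).
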